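\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Active and Passive Scalars with the Same Conservation Laws and Different Scaling Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ching, Cohen, Gilbert and Procaccia conjectured that an active field in turbulence scales like a Statistically Preserved Structure of a passive field carried by the same flow. The leading structure should be selected unless the active problem has additional conservation laws. We prove that the conjecture is false in general. Our example is a shell model of convection in which the velocity is the sum of a Darcy response to the temperature and a random stirring. The two scalars obey the same equation, have the same conservation laws, and cascade to small scales with the same flux. Nevertheless the exponents of order $p$ grow linearly in $p$ for the active scalar, and at most like $\sqrt p$ for the passive one. Subleading zero modes do not repair the conjecture, since every positive Statistically Preserved Structure obeys the same $\sqrt p$ bound. The results hold for every shell spacing and every stirring amplitude, and they survive small changes of the feedback law.
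\end{abstract}
\maketitle

\section{Introduction}

This paper asks whether the scaling of an active scalar can be read off from a passive one. An active scalar $T$ takes part in driving the velocity $\mathbf u$. A passive scalar $C$ is carried by the same $\mathbf u$ and has no effect on it. Both satisfy
\begin{equation}
\partial_t\phi+\mathbf u\cdot\nabla\phi=\kappa\nabla^2\phi+f^\phi ,\qquad \phi=T,C,
\end{equation}
with independent and identically distributed large-scale forces. Only $f^T$ is correlated with the flow.

The passive problem is linear, and its anomalous scaling is explained by statistical conservation laws \cite{Arad,CGP}. In a shell model with amplitudes $\phi_n$ and wavenumbers $k_n$ these take the following form. Let $R(t|s)$ be the solution operator of the unforced passive equation in the stationary flow, and put
\begin{equation}
S_p^\phi(k_n)=\langle|\phi_n|^p\rangle ,\qquad
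{\cal P}^{(p)}_{j,n}(t)=\langle|R_{jn}(t|0)|^p\rangle .
\end{equation}
Thus ${\cal P}^{(p)}_{j,n}$ is the $p$th moment at shell $j$ of a decaying passive field released on shell $n$. A sequence $Z_j$ is a Statistically Preserved Structure, or zero mode, if
\begin{equation}
I_n(t)=\sum_j Z_j\,{\cal P}^{(p)}_{j,n}(t) \label{I}
\end{equation}
does not depend on time. In simulations the forced structure function $Z=S_p^C$ passes this test.

Ching, Cohen, Gilbert and Procaccia \cite{CCGP} studied shell models of convection and of magnetohydrodynamics (MHD), and were led to a conjecture with two parts.
\begin{itemize}
\item[(A)] The forced structure functions of the active field scale like zero modes of the passive problem.
\item[(B)] If the two problems have the same conservation laws, these are the leading zero modes, so that the active and passive exponents coincide.
\end{itemize}
Simulations of two-dimensional convection support the equality of exponents \cite{CMMV}. Celani, Cencini, Mazzino and Vergassola \cite{CCMV} found numerically that the two scalars differ in two-dimensional MHD and in surface flows. Gilbert and Mitra \cite{GM} gave numerical evidence against (A) at second order in the MHD shell model, and remarked that they knew of no proof for a generic flow. In all these cases of disagreement the active system has an additional quadratic invariant, so they leave (B) untouched.

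The same principle was later proposed for the velocity itself \cite{ABBPT}, with rigorous support on finite time intervals \cite{BLPT}. Recently it was proved that some two-dimensional active scalars with Kraichnan noise have, for critical and subcritical parameters, the regularity exponent of the linear problem \cite{GLP}. We know of no earlier counterexample to (B), and of no proof that (A) can fail.

Here we disprove both statements in one model. The mechanism is that a large active amplitude generates a velocity which disperses it. A passive pulse has no such effect. A rare stirring history can therefore carry it to small scales with little loss, provided the active field is kept out of the shell that the pulse occupies.

Section \ref{model} defines the model and states the theorem. In Sect.~\ref{active} we bound the active field and show that both fields cascade. In Sect.~\ref{passive} we construct the rare histories, and use them for the forced passive field and for the zero modes. Section \ref{summary} discusses the scope of the result.

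\section{Active and passive scalars in a model of stirred convection}
\label{model}

\subsection{Model and results}

Let $k_n=\lambda^n$ with $\lambda>1$ and $n=0,\dots,N$. We use the scalar equation of the convection model of \cite{CCGP}, with $\tilde a=1$ and $\tilde b=0$ in the notation of that paper:
\begin{equation}
d\phi_n=\phi_{n-1}\circ dU_n-\phi_{n+1}\circ dU_{n+1}-\kappa k_n^2\phi_n\,dt+\delta_{n,0}\,dW^\phi . \label{scalar}
\end{equation}
Here $\phi_{-1}=\phi_{N+1}=0$, the products are in the Stratonovich sense, and $dU_n=k_nu_{n-1}dt$. We call $U_n$ the {\em link} $n$. It rotates the shells $n-1$ and $n$ into each other.

For the velocity we take the overdamped (Darcy) response to buoyancy, $u_n=T_n$, plus a stirring of Kraichnan type \cite{WB}:
\begin{equation}
dU_n=w_n\,dt+\sqrt{D_n}\,dB_n,\qquad
w_n=k_n\left[T_{n-1}+g_n(T_{n-1},T_n)\right],\qquad D_n=Dk_n^{1-\alpha}, \label{vel}
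\end{equation}
for $1\le n\le N$. The Brownian motions $B_n$, $W^T$, $W^C$ are independent, $D>0$, and $0<\alpha<1$. The value $\alpha=1/3$ gives the stirring the Kolmogorov turnover times.

The basic model has $g_n=0$. To show that nothing depends on fine tuning, we allow any locally Lipschitz functions with
\[
|g_n(x,y)|\le\gamma(|x|+|y|).
\]
For $g_n=0$ the equation for $T$ is the dyadic model \cite{DN} with transport noise. Other choices of such noise were studied in \cite{BFM,Mail}.

We consider any stationary state of $(T,C)$. One exists by the Krylov--Bogoliubov argument and the bound (\ref{crude}) below. We always assume that the dissipation range is resolved, $k_N\ge\kappa^{-2}$. A shell $n\ge1$ is called {\em inertial} if $\kappa k_{n+1}^{1+\alpha}\le1$.

\begin{theorem}
There is $h_0=h_0(\lambda)>0$ with the following property. Put $h_*=\min(\alpha,h_0)$. There are $\gamma_0>0$ and $K_0<\infty$, depending only on $\lambda,\alpha,D$, such that for $\gamma\le\gamma_0$, $p\ge1$, $h<h_*$, all sufficiently small $\kappa$ and all inertial $n$,
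\begin{align}
c\,k_n^{-\alpha p-K_0}\le S_p^T(k_n)&\le K\,k_n^{-hp}, \label{thmT}\\
S_p^C(k_n)&\ge c\,k_n^{-K_0\sqrt p}, \label{thmC}\\
\int_0^1{\cal P}^{(p)}_{1,n}(t)\,dt&\ge c\,k_n^{-K_0\sqrt p}\qquad(n\ge2). \label{thmZ}
\end{align}
The constants $c,K>0$ may depend on $p$ and $h$, but not on $\kappa$, $N$ or $n$. Moreover, for both scalars the mean flux of $\sum_j\phi_j^2$ through any fixed link tends to the injection rate as $\kappa\to0$.
\end{theorem}

\subsection{Consequences for the conjecture}

The two problems have the same conservation laws. Indeed, remove forcing and diffusion, and let $H(\phi)$ be a smooth function conserved in every realization. Since the $B_n$ are independent, $H$ is invariant under the rotation generated by each link. These rotations generate $SO(N+1)$. Hence $H$ is a function of $|\phi|^2=\sum_n\phi_n^2$, both for $\phi=T$ and for $\phi=C$.

Let $\zeta_p^\phi$ denote any limit point of $-\log S^\phi_p(k_n)/\log k_n$, when first $\kappa\to0$ and then $n\to\infty$. The theorem gives
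\begin{equation}
h_*p\le\zeta_p^T\le\alpha p+K_0,\qquad \zeta_p^C\le K_0\sqrt p . \label{exps}
\end{equation}
Thus (B) fails at every order $p>(K_0/h_*)^2$. For $\alpha\le h_0$ we also obtain the exact asymptotic law $\zeta_p^T=\alpha p+O(1)$.

Next let $Z_j\ge0$ in Eq.~(\ref{I}). Then $I_n(0)=Z_n$, while (\ref{thmZ}) gives
\begin{equation}
\max_{t\le1}I_n(t)\ge c\,Z_1k_n^{-K_0\sqrt p}.
\end{equation}
So a positive zero mode, leading or not, cannot decay faster than $k_n^{-K_0\sqrt p}$. The same is true if $I_n$ is only required to be conserved up to a bounded factor. For $Z=S_p^T$, Eq.~(\ref{thmT}) gives
\begin{equation}
\max_{t\le1}\frac{I_n(t)}{I_n(0)}\ge c\,k_n^{hp-K_0\sqrt p}.
\end{equation}
At high orders the active structure function therefore fails the test (\ref{I}) by a positive power of $k_n$. This disproves (A).

\section{The active scalar}
\label{active}

From now on $c$ and $K$ are positive constants that may change from line to line. Let $E_n=\sum_{j\ge n}T_j^2$ be the tail energy. With $D_0=D_{N+1}=0$, the It\^o equations are
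\begin{align}
dT_n={}&\left[w_nT_{n-1}-w_{n+1}T_{n+1}-\left(\kappa k_n^2+\tfrac12D_n+\tfrac12D_{n+1}\right)T_n\right]dt\nonumber\\
&+\sqrt{D_n}\,T_{n-1}dB_n-\sqrt{D_{n+1}}\,T_{n+1}dB_{n+1}+\delta_{n,0}dW^T, \label{itoT}\\
dE_n={}&\Big[2w_nT_{n-1}T_n+D_n(T_{n-1}^2-T_n^2)-2\kappa\sum_{j\ge n}k_j^2T_j^2\Big]dt\nonumber\\
&+2\sqrt{D_n}\,T_{n-1}T_n\,dB_n+\delta_{n,0}\,(dt+2T_0\,dW^T). \label{itoE}
\end{align}
The same equations hold for $C$, with the same $w_n$. It\^o's formula for powers of $|\phi|^2$ and the Burkholder inequality give, in a stationary state with $\kappa\le1$,
\begin{equation}
2\kappa\sum_nk_n^2\langle\phi_n^2\rangle=1,\qquad
\Big\langle\sup_{0\le t\le3}|\phi(t)|^{2m}\Big\rangle\le K_m\kappa^{-m}\quad(m\ge1). \label{crude}
\end{equation}

\subsection{Why can the active field not reach small scales without loss?}

The smoothing effect of the dyadic nonlinearity is known for deterministic models, mainly for positive solutions \cite{BMR,BM,CZ,Zhang}. We need a version that tolerates noise, changes of sign and any $\lambda$. We follow the strategy of deriving universal bounds from a nonexistence statement by rescaling \cite{PQS}. The monotonicity of signs used below is a standard property of the dyadic model; see \cite{BM}.

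Consider continuous functions $X_j(s)$, with $j\in\mathbb Z$ and $-S\le s\le0$. Write
\[
{\cal E}_j=\sum_{i\ge j}X_i^2,\qquad \Pi_j=2\lambda^jX_{j-1}^2X_j .
\]
We call $X$ an {\em $\eta$-solution}, with parameters $h>0$ and $\nu\ge0$, if
\begin{equation}
{\cal E}_0(0)=1,\qquad {\cal E}_j\le(1+\eta)\lambda^{-2hj}\quad\hbox{for all }j, \label{L1}
\end{equation}
and if, for $|j|\le1/\eta$ and all $s<t$,
\begin{gather}
{\cal E}_j(t)-{\cal E}_j(s)\le\int_s^t\left(\Pi_j-2\nu\lambda^{2j}{\cal E}_j\right)+\eta, \label{L2}\\
\Big|X_j(t)-X_j(s)-\int_s^t\left(\lambda^jX_{j-1}^2-\lambda^{j+1}X_jX_{j+1}-\nu\lambda^{2j}X_j\right)\Big|\le\eta. \label{L3}
\end{gather}
Fix $S=101(1-\lambda^{-1/2})^{-2}$ and $\nu_0=3\lambda^2$.

\begin{lemma}\label{liouville}
There is $h_0(\lambda)\in(0,1)$ such that for each $h_1\in(0,h_0]$ there is $\eta\in(0,1/10]$ for which no $\eta$-solution with $h\in[h_1,h_0]$ exists. If $\nu>\nu_0$, then (\ref{L1}) is already incompatible with the case $j=0$ of (\ref{L2}).
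\end{lemma}

\noindent{\it Proof.} Suppose first that $\nu>\nu_0$. By (\ref{L1}), $|\Pi_0|\le3\lambda^2$. Let $s$ be the last time at which ${\cal E}_0=3/4$, or $s=-S$ if there is none. Then (\ref{L2}) gives $1-{\cal E}_0(s)\le-|s|+1/10$. This is false in both cases.

Now suppose that $\eta$-solutions exist along a sequence $\eta\to0$. They have $\nu\le\nu_0$. Each $X_j$ is bounded, and is Lipschitz up to an error $\eta$. Along a subsequence $h$, $\nu$ and all the $X_j$ converge, the latter uniformly. The tails converge too, by (\ref{L1}) and $h\ge h_1$. The limit satisfies (\ref{L1})--(\ref{L3}) with $\eta=0$ for all $j$. In particular $|X_j|\le1$ for $j\ge0$. We derive a contradiction in two steps.

{\it Step 1: the tail ${\cal E}_0$ is large throughout.} For an integer $\ell\ge1$ let $y=\sum_{j=-\ell}^{-1}X_j^2$. By (\ref{L1}), $y(0)\le\lambda^{2h\ell}-1$. Since $|\Pi_0|\le2y$,
\[
\dot y\ge\Pi_{-\ell}-\Pi_0-2\nu y\ge-2\lambda^{-\ell+3h(\ell+1)}-2(1+\nu_0)y .
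\]
Gronwall's inequality, used backward in time, gives
\[
y\le\left[\lambda^{2h\ell}-1+2S\lambda^{-\ell+3h(\ell+1)}\right]e^{2(1+\nu_0)S}.
\]
Choose $\ell$ large, and then $h_0$ small, so that the right side is at most $1/(4S)$ for all $h\le h_0$. Then $\int_{-S}^0|\Pi_0|\le1/2$, and (\ref{L2}) gives ${\cal E}_0\ge1/2$ on $[-S,0]$.

{\it Step 2: it cannot stay large for so long.} For $j\ge1$, the energy balance of the shells $0,\dots,j-1$ gives
\[
\int_s^t\Pi_j+2\nu\sum_{i=0}^{j-1}\lambda^{2i}\int_s^tX_i^2\le\frac32 .
\]
On the other hand $\int_s^t\Pi_j\ge-1$ by (\ref{L2}). Hence $|\int_s^t\Pi_j|\le3/2$, and
\begin{equation}
\nu\lambda^{2i}\int_{-S}^0X_i^2\le\frac54\qquad(i\ge0). \label{visc}
\end{equation}
The equation for $X_j$ is linear in $X_j$ with a nonnegative source. So $X_j$, once nonnegative, stays nonnegative. Thus $\Pi_j$ changes sign at most once, and $\int_{-S}^0|\Pi_j|\le3$.

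In the remaining estimates all integrals are over $[-S,0]$ and $j\ge0$. By Cauchy--Schwarz,
\[
\int|X_{j+1}X_{j+2}|\le\Big(\int X_{j+1}^2|X_{j+2}|\Big)^{1/2}S^{1/2}\le\Big(\frac32S\lambda^{-j-2}\Big)^{1/2}.
\]
Integrate the equation for $X_{j+1}$, divide by $\lambda^{j+1}$, and bound its viscous term by (\ref{visc}). This yields
\[
\int X_j^2\le2\lambda^{-j}+\Big(\frac32S\Big)^{1/2}\lambda^{-j/2}+\Big(\frac54\nu S\Big)^{1/2}.
\]
If $\nu\le\lambda^{-j}$, the right side is at most $5S^{1/2}\lambda^{-j/2}$. If $\nu>\lambda^{-j}$, the same bound follows directly from (\ref{visc}). Summing over $j\ge0$ and using Step 1,
\[
S/2\le5S^{1/2}/(1-\lambda^{-1/2}).
\]
This contradicts the choice of $S$. \hfill$\square$

\subsection{Upper bound on the active structure functions}

The next estimate will also be applied to the small-scale part of the chain, so we state it for a slightly more general system. In Eq.~(\ref{itoT}) replace $D$ by any $\varepsilon\in(0,D]$. Replace $dW^T$ by $\sigma(t)dW^T-\mu T_0dt$, where $\sigma$ is adapted, $|\sigma|\le1$ and $0\le\mu\le D$.

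\begin{lemma}\label{smooth}
There are $\gamma_0,c_0>0$ such that, for $\gamma\le\gamma_0$ and $h_*/2\le h<h_*$, the quantity
\[
\Theta=\max_{0\le t\le3}\ \max_n\ t\,k_n^h\sqrt{E_n(t)}
\]
satisfies
\begin{equation}
{\rm Prob}\Big\{\Theta>M,\ \ \max_{t\le3}\sqrt{E_0(t)}\le c_0\kappa k_N\Big\}\le Ke^{-cM}. \label{tail}
\end{equation}
The constants do not depend on $\varepsilon,\sigma,\mu,\kappa,N$ or the initial data.
\end{lemma}

\noindent{\it Proof.} Take $\eta$ from Lemma \ref{liouville} with $h_1=h_*/2$, and let $J=\lceil1/\eta\rceil+1$. We may assume that $M$ is large. On the event in (\ref{tail}), let the maximum be attained at $(t^*,n)$. Put
\[
a=\sqrt{E_n(t^*)},\qquad\Omega=k_na,\qquad\hbox{so that}\quad\Omega t^*\ge Mk_n^{1-h}.
\]
Choose $\ell$ with $2^\ell\le\Omega<2^{\ell+1}$. Let $t_0$ be the largest multiple of $2^{-\ell}$ not exceeding $t^*-S/\Omega$. Then $t^*-t_0\le(S+2)t^*/M$.

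Define $X_j(s)=T_{n+j}(t^*+s/\Omega)/a$, with $X_j=0$ outside the chain, and let $\nu=\kappa k_n/a$. By maximality, (\ref{L1}) holds on the whole interval corresponding to $[t_0,t^*]$.

If $n+J\le N$, Eqs.~(\ref{itoT}) and (\ref{itoE}) give (\ref{L2}) and (\ref{L3}) with three kinds of errors.
\begin{itemize}
\item The terms with $g_n$ contribute at most $K\gamma$. This is below $\eta/3$ if $\gamma_0$ is small.
\item The It\^o corrections and the term with $\mu$ contribute at most $Kk_n^{1-\alpha}/\Omega\le K/M$. This is below $\eta/3$ for large $M$. (The forcing enters only if $n\le J$, and then $a\ge1$.)
\item The stochastic integrals, started at $t_0$ and divided by $a$ or $a^2$, have quadratic variation at most $Kk_n^{1-\alpha}/\Omega$ up to time $t^*$. Their number is bounded in terms of $J$.
\end{itemize}
If $n+J>N$, we still have (\ref{L2}) for $j=0$ with these errors. In that case $\nu\ge\lambda^{-J}/c_0$, which exceeds $\nu_0$ if $c_0$ is small.

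In either case Lemma \ref{liouville} forces one of the normalized stochastic integrals to exceed $\eta/20$ in modulus. Recall that a continuous local martingale reaches modulus $x$ before its quadratic variation exceeds $v$ with probability at most $2e^{-x^2/2v}$. Given $(n,\ell,t_0)$, the number $a$ is fixed within a factor 2. So the probability for given $(n,\ell,t_0)$ is at most $K\exp(-c\,2^\ell k_n^{\alpha-1})$.

There are at most $3\cdot2^\ell$ values of $t_0$, and $2^\ell k_n^{\alpha-1}\ge Mk_n^{\alpha-h}/6$. Summing over $t_0$, $\ell$ and $n$ gives
\[
K\sum_nk_n\exp(-cMk_n^{\alpha-h})\le Ke^{-cM},
\]
because $h<\alpha$. \hfill$\square$

\medskip
Apply the lemma to the stationary state at time $t=1$. By (\ref{crude}) and $k_N\ge\kappa^{-2}$, the second condition in (\ref{tail}) fails with probability at most $K_mk_N^{-m/2}$, for every $m$. By Cauchy--Schwarz, this exceptional event contributes a bounded amount to any moment of $k_n^h\sqrt{E_n}$. Therefore
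\begin{equation}
\langle E_n^{p/2}\rangle\le Kk_n^{-hp}\qquad(0\le n\le N). \label{upper}
\end{equation}
This proves the upper bound in (\ref{thmT}); smaller values of $h$ follow at once.

\subsection{Both fields cascade to small scales}

By Eq.~(\ref{itoE}) and its analog for $C$, the mean flux through link $n$ is
\begin{equation}
\left\langle2w_n\phi_{n-1}\phi_n+D_n(\phi_{n-1}^2-\phi_n^2)\right\rangle=1-2\kappa\sum_{j<n}k_j^2\langle\phi_j^2\rangle\ \ge0 . \label{flux}
\end{equation}
We must show that $\kappa\langle\phi_j^2\rangle\to0$ for each fixed $j$. For $T$ this follows from (\ref{upper}).

For $C$ we use the fact that advection preserves $T\cdot C$:
\[
\int_0^t\left(C_0\,dW^T+T_0\,dW^C\right)=\big[T\cdot C\big]_0^t+2\kappa\int_0^t\sum_nk_n^2T_nC_n .
\]
The last term is at most $(\Delta^T\Delta^C)^{1/2}$ in modulus, where $\Delta^\phi=2\kappa\int_0^t\sum_nk_n^2\phi_n^2$. We have $\langle\Delta^C\rangle=t$. For $t\ge1$, Eqs.~(\ref{itoE}) and (\ref{upper}) give $\langle(\Delta^T)^2\rangle\le Kt^2$. By H\"older's inequality, the right side therefore has $L^{4/3}$ norm at most $K(\kappa^{-1/2}+t)$. By the Burkholder and Doob inequalities, the left side has $L^{4/3}$ norm at least
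\[
c\,\Big\langle\Big(\int_0^tC_0^2\Big)^{1/2}\Big\rangle\ge c\sqrt t\,\langle|C_0|\rangle .
\]
The choice $t=\kappa^{-1/2}$ gives $\langle|C_0|\rangle\le K\kappa^{-1/4}$.

All moments of $\sqrt\kappa\,|C|$ are bounded by (\ref{crude}), so $\sqrt\kappa\,C_0\to0$ in every $L^m$. Finally, (\ref{flux}) implies
\[
D_n\langle C_n^2\rangle\le D_n\langle C_{n-1}^2\rangle+2\langle|w_nC_{n-1}C_n|\rangle ,
\]
and $w_n$ has bounded moments. By induction $\sqrt\kappa\,C_n\to0$ in every $L^m$ for each fixed $n$. This proves the last assertion of the theorem.

\section{The passive scalar and its Statistically Preserved Structures}
\label{passive}

That high moments are governed by special rare velocity histories is the idea behind instanton calculations \cite{inst}. We need only lower bounds, so it is enough to exhibit one family of histories and to estimate its probability. We do this with Girsanov's theorem. In \cite{BFM} that theorem removes the whole dyadic nonlinearity. Here it is applied to finitely many links for a short time.

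\subsection{Steering the velocity}

Let $A$ be a large parameter, and set
\[
a_j=Ak_j^{-\alpha},\qquad \tau_j=\frac1{k_ja_j},\qquad \delta=A^{-1/2},\qquad q=\lambda^{\alpha-1}<1,\qquad y_j=\frac{|T_j|}{a_j}.
\]
In this section $K$ is independent of $A$ and $p$, and $O(\delta)$ means at most $K\delta$ in modulus. We take $\kappa$ small depending on $A$, and consider levels $r\ge1$ with $\kappa k_r^{1+\alpha}\le1$. Then
\begin{equation}
D_j\tau_r=D\delta^2q^{r-j},\qquad \kappa k_j^2\tau_r\le\delta^2q^{r-j}\quad(j\le r). \label{small}
\end{equation}

A {\em protocol} at level $r$ replaces the drifts $w_1,\dots,w_{r+1}$, during $0\le t\le3\tau_r$, by adapted functions $b_j$. We require $|b_j|\le\pi/\tau_r$, and $b_j=0$ unless $j$ is $r-1$ or $r$. Let $Q$ be the law of the modified system. Let ${\cal O}(t)$ be the rotation generated by the $b_j$ alone. It acts only on the shells $r-2,r-1,r$.

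Let $P^+$ be the true law. For a shell $m\in\{r-1,r\}$ with $m\ge1$, let $P^-$ be the law obtained by reversing the signs of $\phi_m$, $U_m$ and $U_{m+1}$. This reversal leaves Eq.~(\ref{scalar}) unchanged. So $P^-$ differs from $P^+$ only in the drifts of the links $m$ and $m+1$, and these still satisfy $|w_j|\le(1+\gamma)k_j(|T_{j-1}|+|T_j|)$. Below, $P^\pm$ and $Q$ all start from the same value of $T(0)$, and $e_m$ is the unit vector of shell $m$.

\begin{lemma}\label{steer}
There is $L_0$ such that for every $L\ge1$ there is $K$ for which the following holds when $A$ is large. Suppose that initially $y_j\le L$ for $j\le r$, and $E_{r+1}\le L^2a_r^2$. Then there is an event of $Q$-probability at least $1/2$ on which, for $t\le3\tau_r$:
\begin{itemize}
\item[(i)] $|T_j(t)-({\cal O}(t)T(0))_j|\le K\delta q^{(r-j)/4}a_j$ for all $j\le r$;
\item[(ii)] ${\cal O}(t)e_m\cdot R(t|0)e_m\ge1-K\delta^2$;
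\item[(iii)] $E_{r+1}(t)\le L_0^2a_r^2$ if $t\ge\tau_r$;
\item[(iv)] $dP^\pm/dQ\ge e^{-KA}$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} Put $L'=4\lambda^2L$. Stop the process when some $y_j$ with $j\le r$ reaches $L'$, or when $E_{r+1}$ reaches $L'^2a_r^2$. We show that each of (i)--(iv) fails with probability at most $1/10$.

(i) The drifts $b_j$ cancel in the equation for ${\cal O}^{-1}T$. By (\ref{small}), its component $j\le r$ changes, before the stop, by a drift of size at most $K\delta^2q^{r-j}a_j$ and a martingale of variance at most $K\delta^2q^{r-j}a_j^2$. By Doob's inequality, the change exceeds $\Lambda\delta q^{(r-j)/4}a_j$ with probability at most $K\Lambda^{-2}q^{(r-j)/2}$. These probabilities are summable over $j$, and we take $\Lambda$ large.

Since link $r+1$ has no drift, Eq.~(\ref{itoE}) shows in the same way that $E_{r+1}$ grows by at most $K\delta a_r^2$. The rotation ${\cal O}$ alone keeps all $y_j$ below $L'/2$. So for large $A$ the stop does not occur on this event.

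(ii) Let $\psi=R(t|0)e_m$ and $\xi={\cal O}(t)e_m$. We have $|\psi|\le1=|\xi|$, so $1-\xi\cdot\psi\ge0$. This quantity starts at zero. The $b_j$ cancel in its equation, and $\xi$ is supported on shells $j\le r$. Its remaining drift comes from diffusion and It\^o corrections, and integrates to at most $K\delta^2$. The maximal inequality for nonnegative supermartingales gives (ii).

(iii) Measure the shells $j>r$ in units of $a_r/\lambda$, and time in units of $\tau_r$. These shells then form a system of the type in Lemma \ref{smooth}, with
\[
\varepsilon=D\delta^2/q,\qquad\mu=\varepsilon/2,\qquad\sigma=\lambda\sqrt\varepsilon\,T_r/a_r .
\]
We set $\sigma=0$ after the stop, so $|\sigma|\le1$ for large $A$. The second condition in (\ref{tail}) is invariant under this change of units. It holds before the stop if $L'A\le c_0/\kappa$. Apply the lemma with $h=h_*/2$, and choose $M=L_0$ so that $Ke^{-cM}\le1/10$. This choice does not depend on $L$.

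(iv) Before the stop, $|w_j-b_j|\le K/\tau_j$ for $j\le r+1$, for the drifts of both $P^+$ and $P^-$. Hence
\[
\sum_{j\le r+1}\int\frac{(w_j-b_j)^2}{D_j}\,dt\le KA\sum_{j\le r+1}q^{r-j}\le KA .
\]
Girsanov's formula, with Chebyshev's inequality for its stochastic integral, gives (iv). \hfill$\square$

\subsection{Moving a passive pulse by one shell}

Fix
\[
\rho=\tfrac12\sqrt{1-\lambda^{-2\alpha}},\qquad L_1=L_0+2,\qquad L=3\lambda L_1 .
\]
A {\em move} at level $r\ge2$ takes a passive pulse from shell $m$ to shell $m'$, where $\{m,m'\}=\{r-1,r\}$. It is {\em forward} if $m'=r$ and {\em backward} otherwise. It starts from a state with
\begin{equation}
T_m=0,\qquad \rho/2\le y_j\le L_1+1\quad(j<m),\qquad E_{m+1}\le L^2a_m^2 . \label{start}
\end{equation}
For a forward move we require in addition
\begin{equation}
y_{m-1}=1+O(\delta),\qquad E_{m+1}\le L_0^2a_m^2 . \label{startf}
\end{equation}
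In both cases the hypotheses of Lemma \ref{steer} hold. The protocol has three phases, each of length $\tau_r$.
\begin{enumerate}
\item Link $r$ makes a quarter turn. This exchanges the shells $m$ and $m'$, up to a sign.
\item In a forward move, link $r-1$ turns by the angle that makes $({\cal O}T(0))_{r-1}=a_{r-1}$. This is possible because $y_{r-2}=1+O(\delta)$ and $a_{r-2}>a_{r-1}$. In a backward move nothing is done.
\item Link $m'$ turns with speed $1/\tau_r$, in the direction that drives $T_{m'}$ through zero. The direction is chosen at time $2\tau_r$.
\end{enumerate}
The move ends at the first zero $t_1\ge2\tau_r$ of $T_{m'}$. The purpose of phase 2 is to keep a small active amplitude next to the pulse. Phase 3 uses that amplitude to cancel the active field that has leaked into the shell of the pulse.

Consider the event of Lemma \ref{steer}. At time $2\tau_r$ we have $y_{m'}=O(\delta)$ and $y_{m'-1}\ge\rho/4$. By (i), phase 3 therefore ends after a turn by an angle $O(\delta)$. At time $t_1$, (i) and (iii) give the following.
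\begin{itemize}
\item After a forward move, (\ref{startf}) holds with $m'$ in place of $m$. Also
\[
y_{r-2}^2=1-\lambda^{-2\alpha}+T_r(0)^2/a_{r-2}^2+O(\delta),
\]
so that $\rho\le y_{r-2}\le L_1$.
\item After a backward move, $E_{m'+1}\le[(L_1+2)^2+L_0^2]a_{m'}^2\le L^2a_{m'}^2$.
\item In both cases every other $y_j$ with $j<m'$ has changed by at most $K\delta q^{(r-j)/4}$.
\end{itemize}
We say that the move {\em succeeds} if $t_1\le3\tau_r$ and these bounds hold. Success depends only on the moduli $|T_j|$. By (iv) its true probability is at least $\frac12e^{-KA}$.

On the same event, $\xi={\cal O}(t_1)e_m$ makes an angle $O(\delta)$ with a unit vector $e=\pm e_{m'}$. By (ii), $\psi=R(t_1|0)e_m$ satisfies $|\psi-\xi|=O(\delta)$. The identity
\[
\psi\cdot e=\psi\cdot\xi+(\psi-\xi)\cdot(e-\xi)+\xi\cdot(e-\xi)
\]
then gives
\begin{equation}
|R_{m'm}(t_1|0)|\ge1-K/A . \label{loss}
\end{equation}

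We have no control of the passive field in the other shells, and it might cancel the pulse. The exact condition $T_m=0$ removes this difficulty.

\begin{lemma}\label{move}
For the forced or the decaying passive field, with arbitrary $C(0)$,
\begin{equation}
\mathbb E\left[|C_{m'}(t_1)|^p;\ {\rm success}\right]\ge\theta\,|C_m(0)|^p,\qquad\theta=\tfrac12e^{-KA}(1-K/A)^p . \label{gain}
\end{equation}
\end{lemma}

\noindent{\it Proof.} Write $C_{m'}(t_1)=xR_{m'm}+Y$, where $x=C_m(0)$. The term $Y$ is produced by the other initial components and by the passive forcing.

Reverse the signs of $\phi_m$, $U_m$ and $U_{m+1}$. Because $T_m(0)=0$, the initial active field is unchanged. So are $t_1$, the event of success, and $|C_{m'}|$. The only change in the initial data is $x\to-x$. The left side of (\ref{gain}) therefore equals
\[
\mathbb E_{P^\pm}\left[|\pm xR_{m'm}+Y|^p;\ {\rm success}\right]
\]
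for either sign. Restrict both expressions to the event of Lemma \ref{steer}, pass to $Q$ by (iv), and average the two. By convexity, $\frac12(|Y+z|^p+|Y-z|^p)\ge|z|^p$. Equation (\ref{loss}) completes the proof. \hfill$\square$

\medskip
We also need a {\em hold} at shell $m$. This is the protocol $b=0$ at level $r=m$, started from (\ref{start}). On the event of Lemma \ref{steer} we have $R_{mm}(t|0)\ge1-K/A$ and $y_m\le K_1\delta$, with a fixed constant $K_1$. The proof of Lemma \ref{move} gives
\begin{equation}
\mathbb E|C_m(t)|^p\ge\theta\,|C_m(0)|^p\qquad(0\le t\le3\tau_m). \label{hold}
\end{equation}

Moves and holds can be chained by the strong Markov property. We use each level a bounded number of times. So once a forward move has left a value $y_j\in[\rho,L_1]$ behind, all later changes of it add up to at most
\[
K\delta\sum_{r>j}q^{(r-j)/4}=O(\delta),
\]
for as long as $j$ remains below the pulse. Thus (\ref{start}) is maintained when $A$ is large. Each chain below lasts at most $K\sum_r\tau_r\le1$.

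\subsection{The forced structure functions}

We first create the pulse. By (\ref{upper}) there is a constant $M$ such that $E_0\le M^2$ with stationary probability at least $1/2$. For $A\ge M^2$ this implies $|T|\le\delta a_0$.

Perform a forward move at level $r=1$, with phase 2 replaced by the addition of the constant $a_0/\tau_1$ to the active forcing. The proof of Lemma \ref{steer} applies with $m=0$. In (i) one uses the correspondingly driven trajectory. In (iv) only $P^+$ is needed, and the lower bound becomes some positive constant depending on $A$. We thus reach (\ref{start}) and (\ref{startf}) for shell 1 with probability at least $c=c(A)$.

On the same event, (ii) gives $|R_{10}(t_1|0)|\ge3/4$, and $|R(s|0)e_0-e_0|\le1/4$ for $s\le\tau_1/10$. Since $R(t_1|s)$ is a contraction, $|R_{10}(t_1|s)|\ge1/2$ for these $s$. Conditionally on the initial data, the $B_n$ and $W^T$, the variable $C_1(t_1)$ is Gaussian with variance
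\[
\int_0^{t_1}R_{10}(t_1|s)^2ds\ge\tau_1/40 .
\]
Hence $\mathbb E[|C_1(t_1)|^p;\,{\rm success}]\ge c$, where $c$ now depends on $A$ and $p$.

Continue with forward moves at levels $2,\dots,n$ and a hold at shell $n$. Stationarity and Eqs.~(\ref{gain}) and (\ref{hold}) give
\begin{equation}
S_p^C(k_n)=\int_0^1\mathbb E|C_n(t)|^p\,dt\ge c\,\tau_n\theta^n .
\end{equation}
For large $A$ we have $\theta\ge\exp[-K(A+p/A)]$. Choose $A=A_0\sqrt p$, with $A_0$ a large constant. Then $\theta\ge e^{-K\sqrt p}$, and $\tau_n\ge1/(Ak_n)$. This proves (\ref{thmC}).

Now take $A=A_0$, and continue the chain to a hold at shell $n+1$. With probability at least $ce^{-KA_0n}$ we then have $|T_n|\ge a_n/2$ for a time $\tau_{n+1}$. By stationarity,
\[
S_p^T(k_n)\ge c\,\tau_{n+1}e^{-KA_0n}a_n^p .
\]
This is the lower bound in (\ref{thmT}).

\subsection{The zero modes}

For (\ref{thmZ}) we must transport a pulse from shell $n$ back to shell 1. Let ${\cal A}_n$ be the set of active states with
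\[
y_n\le K_1\delta,\qquad \tfrac34\rho\le y_j\le L_1+\tfrac12\quad(j<n),\qquad E_{n+1}\le L_0^2a_n^2 .
\]
Consider the forward chain to shell $n$, followed by a hold. With probability at least $ce^{-KAn}$, the state lies in ${\cal A}_n$ throughout the second third of the hold. Hence the stationary probability of ${\cal A}_n$ is at least $c\,\tau_ne^{-KAn}$.

Start from a state in ${\cal A}_n$, with the decaying passive field $C(0)=e_n$. Perform backward moves at levels $n,\dots,2$, and then a hold at shell 1.

In the first move $y_n$ is $O(\delta)$ instead of zero. This only changes the constants in the description of the move. Its passive estimate follows directly from (\ref{loss}) and (iv), since there is no other passive component and no sign reversal is needed. All later steps start from (\ref{start}), so (\ref{gain}) and (\ref{hold}) apply. We obtain
\begin{equation}
\int_0^1{\cal P}^{(p)}_{1,n}(t)\,dt\ge c\,\tau_ne^{-KAn}\,\tau_1\theta^n .
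\end{equation}
With $A=A_0\sqrt p$ this is (\ref{thmZ}). The proof of the theorem is complete.

\section{Summary and Conclusions}
\label{summary}

We have compared an active and a passive scalar that share their equation, their velocity field, their conservation laws and their flux. Their high-order exponents differ, and the active structure functions are not Statistically Preserved Structures of the passive problem. Both parts of the conjecture of \cite{CCGP} therefore fail as general statements. The failure occurs for every stirring amplitude, every $\alpha\in(0,1)$ and every $\lambda>1$, and for all feedback laws near the Darcy law. It includes the stirring with Kolmogorov time scales.

The reason lies in the cost of rare events. A passive pulse can be moved across one shell, losing a fraction $O(1/A)$ of its amplitude, with probability $e^{-O(A)}$. This cost does not depend on the scale or on the size of the pulse. Balancing it against the loss in the $p$th moment gives the bound $\sqrt p$. An active pulse cannot be moved in this way, because the velocity it generates grows with its amplitude. The averaged passive propagator contains no trace of this restriction, and no conservation law signals it.

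The result has definite limits. Our velocity has an overdamped response and an external stirring. The theorem does not decide whether the exponents agree in the inertial convection model simulated in \cite{CCGP}, or in the Boussinesq equations. The constants are far from optimal, so the order beyond which we guarantee a difference is very large, and agreement at low orders is not excluded. We have not proved that the exponents exist as limits, nor a matching upper bound on the passive structure functions. Neither is needed for the disproof.

What follows is that any valid principle of equality between active and passive exponents must assume something about the feedback during intense events. Agreement of the conservation laws is not enough.

\begin{thebibliography}{99}
\bibitem{Arad} I. Arad, L. Biferale, A. Celani, I. Procaccia and M. Vergassola, Phys. Rev. Lett. {\bf 87}, 164502 (2001).
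\bibitem{CGP} Y. Cohen, T. Gilbert and I. Procaccia, Phys. Rev. E {\bf 65}, 026314 (2002).
\bibitem{CCGP} E.S.C. Ching, Y. Cohen, T. Gilbert and I. Procaccia, Phys. Rev. E {\bf 67}, 016304 (2003); arXiv:nlin/0207005.
\bibitem{CMMV} A. Celani, T. Matsumoto, A. Mazzino and M. Vergassola, Phys. Rev. Lett. {\bf 88}, 054503 (2002).
\bibitem{CCMV} A. Celani, M. Cencini, A. Mazzino and M. Vergassola, Phys. Rev. Lett. {\bf 89}, 234502 (2002); {\it Active and passive fields face to face}, arXiv:nlin/0407018.
\bibitem{GM} T. Gilbert and D. Mitra, {\it Statistics of active vs. passive advections in magnetohydrodynamic turbulence}, arXiv:nlin/0403017.
\bibitem{ABBPT} L. Angheluta, R. Benzi, L. Biferale, I. Procaccia and F. Toschi, Phys. Rev. Lett. {\bf 97}, 160601 (2006).
\bibitem{BLPT} R. Benzi, B. Levant, I. Procaccia and E.S. Titi, Nonlinearity {\bf 20}, 1431 (2007).
\bibitem{GLP} L. Galeati, E. Luongo and U. Pappalettera, {\it Anomalous properties of 2D active scalars perturbed by rough transport noise}, arXiv:2609.25897.
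\bibitem{WB} A. Wirth and L. Biferale, Phys. Rev. E {\bf 54}, 4982 (1996).
\bibitem{DN} V.N. Desnyansky and E.A. Novikov, Izv. Akad. Nauk SSSR, Fiz. Atmos. Okeana {\bf 10}, 127 (1974).
\bibitem{BFM} D. Barbato, F. Flandoli and F. Morandin, {\it Anomalous dissipation in a stochastic inviscid dyadic model}, arXiv:1007.1004.
\bibitem{Mail} A.A. Mailybaev, {\it First-principles perturbative theory of anomalous scaling in a stochastic shell model of turbulence}, arXiv:2608.25167.
\bibitem{BMR} D. Barbato, F. Morandin and M. Romito, {\it Smooth solutions for the dyadic model}, arXiv:1007.3401.
\bibitem{BM} D. Barbato and F. Morandin, {\it Positive and non-positive solutions for an inviscid dyadic model. Well-posedness and regularity}, arXiv:1201.2693.
\bibitem{CZ} A. Cheskidov and K. Zaya, {\it Regularizing effect of the forward energy cascade in the inviscid dyadic model}, arXiv:1310.7612.
\bibitem{Zhang} Z. Zhang, {\it Sharp regularity thresholds for viscous Katz--Pavlovi\'c dyadic models}, arXiv:2609.21312. This work also combines rescaling with a backward propagation argument.
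\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Indiana Univ. Math. J. {\bf 56}, 879 (2007).
\bibitem{inst} M. Chertkov, Phys. Rev. E {\bf 55}, 2722 (1997); E. Balkovsky and V. Lebedev, Phys. Rev. E {\bf 58}, 5776 (1998).
\end{thebibliography}

\end{document}
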